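# A Short Proof of the Three-User Communication vs Cooperation Tradeoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ntranos, Maddah-Ali and Caire showed that the generic three-user Gaussian interference channel with backhaul load $\alpha$ has $\min\{1,\frac{1+\alpha}{2}\}$ degrees of freedom per user, whether the receivers or the transmitters cooperate. We give a short, self-contained proof for every channel with algebraically independent gains. A union bound replaces Diophantine approximation and reduces achievability to a noiseless problem. One polynomial identity solves that problem for both kinds of cooperation. One genie argument gives both $K$-user upper bounds.

## I. Introduction

Suppose that the receivers of a Gaussian interference channel, or else its transmitters, can talk to one another over noiseless backhaul links. How many degrees of freedom (DoF) does a given amount of backhaul traffic buy? For two users with backhaul rate $\alpha\log P$ per user, the results of Wang and Tse [2], [3] give
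$$\mathsf{DoF}^*(\alpha)=\min\Big\{1,\frac{1+\alpha}{2}\Big\}.$$
Ntranos, Maddah-Ali and Caire [1] proved that the same formula holds for three users.

The difficult point is $\mathsf{DoF}^*(1)=1$. Collecting all observations at one receiver and returning the decoded messages costs four backhaul symbols per channel use, and only three are available. The *cooperation alignment* of [1] saves the fourth by passing aligned combinations around a ring. Its proof tracks streams with nine indices through two different protocols, one for each kind of cooperation. It also relies on Diophantine approximation on manifolds, both to separate the streams and to obtain the point $\alpha=0$.

This paper proves all four theorems of [1] using only Fano's inequality, basic entropy bounds and random coding. There are three simplifications.

- **No Diophantine approximation.** We fix a finite alphabet and superpose many copies of it with random coefficients. A union bound then turns any noiseless scheme into a Gaussian one (Lemma 1). This also gives the point $\alpha=0$ in a few lines.
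- **One protocol.** Three nodes holding the coordinates of $\mathbf H\mathbf x$ can recover the coordinates of $\mathbf x$ by reading a single identity degree by degree (Lemma 2). Receivers use this protocol to equalize, and transmitters use it to precode.
- **One converse.** The two upper bounds differ only in which backhaul symbols a genie reveals.

*Related Work:* The theorems are those of [1]. So are the three backhaul combinations in Lemma 2, up to monomial factors, and the idea of releasing them gradually. What changes here is their schedule, their reuse at the transmitters, and the treatment of noise.

Alphabets spanned by monomials in the gains come from interference alignment [4], [5], which was extended to complex gains in [6] and applied to compute-and-forward in [7]. Our noiseless scheme for $\alpha=0$ is the usual alignment construction. Zero-forcing with such alphabets follows [8], as it does in [1].

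The closest precedent for Lemma 1 is the work of Stotz and Bölcskei [9, Prop. 1], building on [10]. For real channels without backhaul, they turn finite alphabets into DoF by superposing copies with geometric weights and applying a theorem of Hochman [11]. Independent random weights, a familiar device in analog compression [12], make that theorem unnecessary for our purpose.

The converse uses the classical decode-and-subtract argument (see [13]) with the pairing of users from [1]. Kananian, Maddah-Ali and Khalaj [14] later showed that the formula above fails for $K\ge4$. We know of no proof of three-user achievability other than that of [1].

Section II gives the models. Section III states the results for receiver cooperation, and Section IV proves achievability. Section V treats transmitter cooperation, and Section VI concludes. Both upper bounds are proved in the Appendix.

## II. Problem Statement

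### A. Channel and Backhaul Models

We use the models of [1]. Transmitter $i\in\{1,\dots,K\}$ has a message $W_i$ of rate $R_i$ for receiver $i$. The messages are independent and uniform. At time $t=1,\dots,n$, receiver $i$ observes
$$Y_i(t)=\sum_{j=1}^K h_{ij}X_j(t)+Z_i(t).$$
The matrix $\mathbf H=(h_{ij})\in\mathbb C^{K\times K}$ is fixed and known to all nodes. The noises are i.i.d. $\mathcal{CN}(0,1)$, and every codeword satisfies $\frac1n\sum_t|X_i(t)|^2\le P$. Logarithms are in base 2.

At each time, every cooperating node may send a symbol from a finite alphabet to each other cooperating node.

- *Receiver cooperation.* The codeword of transmitter $i$ is a function of $W_i$. A backhaul symbol sent by receiver $i$ is a function of its earlier channel outputs and the backhaul symbols it received earlier. It decodes from all its outputs and received symbols.
- *Transmitter cooperation.* A backhaul symbol sent by transmitter $i$ is a function of $W_i$ and the symbols it received earlier. Its codeword is a function of $W_i$ and all its received symbols. Receiver $i$ decodes from its channel outputs alone.

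If $M_{i\to j}$ is the sequence sent from node $i$ to node $j$, the backhaul rate per user is
$$\overline R_{\rm b}=\frac1{nK}\sum_{i\ne j}H(M_{i\to j}).$$

### B. Achievable Rates and Degrees of Freedom

A rate tuple is achievable with backhaul $L$ if there are codes with $\overline R_{\rm b}\le L$ whose error probability vanishes as $n\to\infty$. A point $(\alpha,d)$ is *achievable* if, as $P\to\infty$, there are achievable tuples with
$$L\le(\alpha+o(1))\log P,\qquad \frac1K\sum_iR_i\ge(d-o(1))\log P .$$
The tradeoff $\mathsf{DoF}^*(\alpha)$ is the supremum of such $d$. By time-sharing, the achievable points form a convex set.

We call $\mathbf H$ *generic* if no nonzero polynomial with integer coefficients vanishes at its entries. There are countably many such polynomials, and each vanishes on a null set. Hence almost every $\mathbf H$ is generic.

## III. Cooperation at the Receivers: Main Results

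**Theorem 1 (Upper Bound).** *Let $K\ge2$ and let the cross gains be nonzero. With receiver cooperation, $\mathsf{DoF}^*(\alpha)\le\min\{1,\frac{1+\alpha}2\}$ for all $\alpha\ge0$.*

**Theorem 2 (Achievability).** *Let $K=3$ and let $\mathbf H$ be generic. With receiver cooperation, $\mathsf{DoF}^*(\alpha)\ge\min\{1,\frac{1+\alpha}2\}$ for all $\alpha\ge0$.*

**Remark 1.** The conditions on $\mathbf H$ are implicit in [1]. Its converse divides by cross gains, and its detection step requires the monomials in the gains to be linearly independent over $\mathbb Q$, which is genericity in our sense. Thus no channel covered there is lost. Some condition is necessary, since the all-ones matrix has at most one DoF in total for every $\alpha$.

### Illustrating Example

Suppose that only $h_{12},h_{23},h_{31}$ are nonzero. Receiver $i$ then hears only transmitter $i+1$ (mod 3). If it forwards what it hears to receiver $i+1$, all users are served at a cost of one backhaul symbol each.

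In a generic channel the other six gains are present. But if the signals are polynomials in the gains, multiplication by any of these six raises the degree in those six variables. The terms of degree zero therefore still see the cyclic channel, and can be recovered by forwarding. We will show that each higher degree can then be recovered in turn, again with one message per node.

## IV. Cooperation Alignment by Layers (Proof of Theorem 2)

From now until the Appendix, $K=3$.

### A. Reduction to a Noiseless Channel

A *noiseless scheme* consists of a finite alphabet $\mathcal A$ and deterministic rules with the following property. For every $(a_1,a_2,a_3)\in\mathcal A^3$, they deliver $a_i$ from transmitter $i$ to receiver $i$ in one use of the channel $\mathbf y=\mathbf H\mathbf x$. The rules may include finitely many backhaul rounds, among the transmitters before the channel use or among the receivers after it, according to the model.

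The scheme has *parameters* $(q,b)$, with $q\ge2$, if:

- each $y_i$ takes at most $q$ values;
- the alphabet sizes of the backhaul symbols sent by any one node have product at most $2^b$.

**Lemma 1.** *In either model, if a noiseless scheme with alphabet $\mathcal A$ and parameters $(q,b)$ exists, then the point $\big(\frac{b}{\log q},\frac{\log|\mathcal A|}{\log q}\big)$ is achievable on the Gaussian channel.*

*Proof.* Let $\mathcal Y_i$ be the set of values of $y_i$. By finiteness, there are $C,\mu>0$ such that $|x_i|\le C$ always, and distinct points of each $\mathcal Y_i$ are at least $\mu$ apart.

*Superposition.* Run $r$ copies of the scheme on independent uniform data. Let $a_i^r,x_i^r,y_i^r$ be the resulting vectors of length $r$. Draw $\beta_1,\dots,\beta_r$ independently and uniformly from the complex unit disc, and write $\beta\cdot v=\sum_s\beta_sv_s$. With $\Gamma=r^2q^{r/2}$, transmitter $i$ sends the single symbol
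$$X_i=\Gamma\,\beta\cdot x_i^r,\qquad |X_i|^2\le C^2r^6q^r .$$
All transmitters use the same $\beta$, so $Y_i=\Gamma\,\beta\cdot y_i^r+Z_i$.

*Detection.* Receiver $i$ estimates $y_i^r$ by the $v\in\mathcal Y_i^r$ that minimizes $|Y_i-\Gamma\beta\cdot v|$. An error requires either $|Z_i|>r$, which has probability $e^{-r^2}$, or
$$|\beta\cdot(v-y_i^r)|\le 2r/\Gamma\quad\text{for some } v\in\mathcal Y_i^r\setminus\{y_i^r\}.\tag{1}$$
Fix the data and one such $v$. Some coordinate $s$ of $v-y_i^r$ has modulus at least $\mu$. Given the other coordinates of $\beta$, the inequality in (1) confines $\beta_s$ to a disc of radius at most $2r/(\Gamma\mu)$. It therefore has probability at most $4/(\mu^2r^2q^r)$.

There are fewer than $q^r$ choices of $v$. So the probability that any receiver errs is at most
$$p_r=3\Big(e^{-r^2}+\frac4{\mu^2r^2}\Big),$$
which tends to zero. Fix a $\beta$ for which this bound holds.

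*Coding.* The receivers finish the $r$ copies using their estimates, and output $\hat a_i^r$. If a wrong estimate makes a rule undefined, or gives a value outside the prescribed alphabet, the node uses a fixed symbol of that alphabet. Each node thus sends at most $rb$ bits in all cases.

We have built a discrete memoryless interference channel with inputs $a_i^r$ and outputs $\hat a_i^r$. On such a channel, independent random codebooks, with interference treated as noise, achieve all rates $R_i<I(a_i^r;\hat a_i^r)$ [15, Ch. 6]. By Fano's inequality,
$$I(a_i^r;\hat a_i^r)\ge(1-p_r)\,r\log|\mathcal A|-1 .$$
The backhaul rounds for all symbols of a block can be run in parallel, before or after the block. This costs a fixed number of idle time slots, which is negligible as $n\to\infty$.

Finally, take the largest $r$ with $C^2r^6q^r\le P$. Then $r=(1+o(1))\log P/\log q$, and the lemma follows. ∎

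### B. Polynomial Alphabets

Let $\mathbf H$ be generic. A complex number then has at most one expression as an integer polynomial in the nine gains. We identify the two, so a node that knows such a number also knows its coefficients.

Let $\mathcal A_N$ be the set of integer polynomials in the gains with total degree at most $N$ and coefficients in $[-3^N,3^N]$. We need two facts. First,
$$\text{a sum of at most } 3^d \text{ terms } \pm(\text{monomial of degree } d)\cdot(\text{element of }\mathcal A_N)\text{ lies in }\mathcal A_{N+d}.\tag{2}$$
Second, $\log|\mathcal A_N|=\binom{N+9}{9}\log(2\cdot3^N+1)$, so for every fixed $d$,
$$\frac{\log|\mathcal A_{N+d}|}{\log|\mathcal A_N|}\longrightarrow1\qquad(N\to\infty).\tag{3}$$

### C. The Backhaul Protocol

**Lemma 2.** *Let $\mathbf x\in\mathcal A_N^3$ and $\mathbf y=\mathbf H\mathbf x$, and suppose that node $i$ knows $y_i$, for $i=1,2,3$. There is a protocol with $N+1$ rounds after which node $i$ knows $x_i$. The alphabet sizes of the symbols sent by each node have product at most $|\mathcal A_{N+2}|$.*

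*Proof.* Let $(i,j,k)$ range over $(1,2,3)$, $(2,3,1)$ and $(3,1,2)$. Put
$$m_i=h_{ik}h_{ji}\,x_i+h_{ij}h_{jk}\,x_j+h_{ik}h_{jk}\,x_k ,$$
which lies in $\mathcal A_{N+2}$ by (2). Substituting $\mathbf y=\mathbf H\mathbf x$ verifies the identity
$$h_{jk}(y_i-h_{ii}x_i)+h_{ik}h_{ji}\,x_i\;=\;m_i\;=\;h_{ij}h_{jk}\,x_j+h_{ik}(y_j-h_{jj}x_j).\tag{4}$$
The left side involves only the signals of node $i$, and the right side only those of node $j$.

Give $h_{12},h_{23},h_{31}$ weight 0 and the other six gains weight 1. The weight of a monomial is the sum of the weights of its factors. For a polynomial $p$, let the *layer* $p[t]$ be the sum of its terms of weight $t$, with $p[t]=0$ for $t<0$.

In (4), the gains $h_{ij}$ and $h_{jk}$ have weight 0, and all others have weight 1. Taking layer $t$ of the two equalities gives
$$m_i[t]=h_{jk}\,y_i[t]-h_{jk}h_{ii}\,x_i[t-1]+h_{ik}h_{ji}\,x_i[t-2],\tag{5}$$
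$$h_{ij}h_{jk}\,x_j[t]=m_i[t]-h_{ik}\,y_j[t-1]+h_{ik}h_{jj}\,x_j[t-2].\tag{6}$$

Suppose that at the start of round $t$ every node knows the layers of its own $x$ below $t$. This is trivially true for $t=0$. In round $t$, each node $i$ computes $m_i[t]$ from (5) and sends it to node $j$, which obtains $x_j[t]$ from (6). After rounds $t=0,\dots,N$, every node knows all layers of its $x$.

The alphabet for round $t$ is $\{p[t]:p\in\mathcal A_{N+2}\}$. Different layers involve disjoint sets of coefficients, so the product of these alphabet sizes is at most $|\mathcal A_{N+2}|$. ∎

### D. The Two Corner Points

*The point $(1,1)$.* Transmitter $i$ sends $x_i=a_i\in\mathcal A_N$, and the receivers run Lemma 2. By (2), $y_i\in\mathcal A_{N+1}$. This is a noiseless scheme with $q=|\mathcal A_{N+1}|$ and $b=\log|\mathcal A_{N+2}|$. Lemma 1 and (3) give achievable points $(\alpha_N,d_N)\to(1,1)$.

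*The point $(0,\frac12)$.* Let $\mathcal B_N\subset\mathcal A_N$ consist of the polynomials that do not involve $h_{11},h_{22},h_{33}$. Transmitter $i$ sends $x_i=a_i\in\mathcal B_N$. By (2), $y_i\in h_{ii}a_i+\mathcal B_{N+1}$, so receiver $i$ reads off $a_i$ as the coefficient of $h_{ii}$. This is a noiseless scheme with $q=|\mathcal B_N||\mathcal B_{N+1}|$ and $b=0$. Since $\log|\mathcal B_N|=\binom{N+6}{6}\log(2\cdot3^N+1)$, Lemma 1 gives achievable points $(0,e_N)\to(0,\frac12)$.

*Time-sharing.* Given $\alpha\ge0$, use the first scheme for a fraction $\lambda_N=\min\{1,\alpha/\alpha_N\}$ of the time and the second for the rest. The load is at most $\alpha$, and
$$\mathsf{DoF}^*(\alpha)\ge\lambda_Nd_N+(1-\lambda_N)e_N\longrightarrow\frac{1+\min\{1,\alpha\}}2 .$$
This proves Theorem 2. ∎

## V. Cooperation at the Transmitters

**Theorem 3 (Upper Bound).** *Let $K\ge2$ and let the cross gains be nonzero. With transmitter cooperation, $\mathsf{DoF}^*(\alpha)\le\min\{1,\frac{1+\alpha}2\}$ for all $\alpha\ge0$.*

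**Theorem 4 (Achievability).** *Let $K=3$ and let $\mathbf H$ be generic. With transmitter cooperation, $\mathsf{DoF}^*(\alpha)\ge\min\{1,\frac{1+\alpha}2\}$ for all $\alpha\ge0$.*

### Achievability (Proof of Theorem 4)

Each transmitter knows what its receiver should observe, and must find the input that produces it. This is again the problem solved by Lemma 2.

For data $\mathbf a\in\mathcal A_N^3$, define
$$\mathbf x=\operatorname{adj}(\mathbf H)\,\mathbf a,\qquad\text{so that}\qquad \mathbf y=\mathbf H\mathbf x=\det(\mathbf H)\,\mathbf a .$$
Each $x_i$ is a sum of six terms of the form in (2) with $d=2$, so $\mathbf x\in\mathcal A_{N+2}^3$. Transmitter $i$ knows $y_i=\det(\mathbf H)a_i$ from the start. The transmitters run Lemma 2, with $N+2$ in place of $N$, and transmitter $i$ sends the resulting $x_i$.

Receiver $i$ observes $\det(\mathbf H)a_i$. It recovers $a_i$, because $\det\mathbf H\ne0$ for generic $\mathbf H$. This is a noiseless scheme with $q=|\mathcal A_N|$ and $b=\log|\mathcal A_{N+4}|$. Lemma 1 and (3) give achievable points tending to $(1,1)$.

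The scheme for $(0,\frac12)$ in Section IV-D uses no backhaul, so the same time-sharing completes the proof. ∎

## VI. Conclusions

The three-user tradeoff rests on one algebraic fact. Each pair of nodes shares the combination (4), and each layer of it can be formed from the sender's observation and the layers it has already recovered. Noise is handled separately by a union bound, and the same protocol serves both sides of the channel.

Because no metric number theory is involved, the result also applies to explicit channels. For example, one may take $h_{ij}=e^{\sqrt{p_{ij}}}$ for nine distinct primes $p_{ij}$, which is generic by the Lindemann–Weierstrass theorem. As in [1], the schemes are asymptotic and are not designed for moderate $P$.

## Appendix: The Upper Bounds (Proof of Theorems 1 and 3)

Fix $P$ and a sequence of codes with vanishing error probability and $\overline R_{\rm b}\le L$. Here $X_l,Y_l,Z_l$ denote blocks of length $n$, and $W=(W_1,\dots,W_K)$. In both models the inputs are functions of $W$, and all the decoders' decisions are functions of $(Y_1,\dots,Y_K)$.

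Let $c=\max_l(\sum_m|h_{lm}|)^2$. The triangle inequality gives $\mathbb E\|Y_l\|^2\le n(1+cP)$, and hence
$$h(Y_l)\le n\log\big(\pi e(1+cP)\big).\tag{7}$$
By Fano's inequality and (7),
$$n\sum_lR_l-o(n)\le I(W;Y_1,\dots,Y_K)\le nK\log(1+cP).$$
Thus $\mathsf{DoF}^*(\alpha)\le1$.

For the other bound, fix $i$ and let $j=i+1$ (mod $K$). Define:

- $U$, the messages other than $W_i$ and $W_j$;
- $E=(E_l)_{l\ne j}$, where $E_l=Z_l-(h_{li}/h_{ji})Z_j$;
- $M$, all backhaul symbols *entering receiver $j$* under receiver cooperation, or all those *leaving transmitter $i$* under transmitter cooperation.

Whenever the code makes no error, an observer of $(Y_j,M,U,E)$ recovers $W_i$ and $W_j$ as follows.

1. It decodes $W_j$ as receiver $j$ does.
2. It computes $X_l$ for every $l\ne i$. Under receiver cooperation, $X_l$ is a function of $W_l$. Under transmitter cooperation, it simulates these transmitters round by round, since it knows their messages and their only other input is $M$.
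3. It subtracts these inputs from $Y_j$ to get $S=h_{ji}X_i+Z_j$. For each $l\ne j$, it forms $(h_{li}/h_{ji})S+E_l=h_{li}X_i+Z_l$ and adds back the known inputs to get $Y_l$.
4. It now has all the outputs, and decodes $W_i$ as receiver $i$ does.

The pair $(U,E)$ is independent of $(W_i,W_j)$, so Fano's inequality gives
$$\begin{aligned}
n(R_i+R_j)-o(n)&\le I(W_i,W_j;Y_j,M\mid U,E)\\
&\le H(M)+I(W_i,W_j;Y_j\mid U,E)\\
&\le H(M)+h(Y_j)-h(Z_j\mid E).
\end{aligned}$$
Here $h(Z_j\mid E)=n\log(\pi e\sigma_i^2)$, where $\sigma_i^{-2}=1+\sum_{l\ne j}|h_{li}/h_{ji}|^2$ does not depend on $P$.

Now use (7) and sum over $i$. Each rate appears twice. Each backhaul link belongs to exactly one of the $K$ sets $M$, so their entropies sum to at most $nKL$. Letting $n\to\infty$, we obtain
$$2\sum_lR_l\le KL+K\log(1+cP)+\sum_i\log\sigma_i^{-2}.$$
Dividing by $2K\log P$ and letting $P\to\infty$ gives $\mathsf{DoF}^*(\alpha)\le\frac{1+\alpha}2$. ∎
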